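# A short proof of posterior contraction under truncated Gaussian priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agapiou and Mathé obtained contraction rates for linear inverse problems with truncated Gaussian priors by analyzing the direct problem and transferring the result through a modulus of continuity. We derive their theorem from one inequality for the posterior covariance matrix. The same argument covers commuting and non-commuting operators, and it bounds the mean squared error uniformly over the source set. In the commuting case the original statement omits a condition on the index functions that its proof uses. We show that the claimed rate can fail without this condition, and we determine exactly when it holds.

## 1. Outline

Let $A\colon X\to Y$ be a compact injective linear operator between infinite-dimensional separable real Hilbert spaces. An element $f\in X$ is to be recovered from
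$$Y^n=Af+n^{-1/2}\xi, \tag{1}$$
where $\xi$ is Gaussian white noise in $Y$. We give $f$ a Gaussian prior truncated after $k_n$ terms, and ask how fast the posterior concentrates around the element $f_0$ that generated the data.

For Gaussian priors that are diagonal in the singular basis of $A$, rates were computed in [8], and under general source conditions in [2]. Truncated priors in the diagonal model are treated in [6]. Non-commuting untruncated priors were studied through the posterior precision in [1], and through link conditions in [9]. Another approach first establishes a rate for $Af$ and then inverts $A$ on a sieve [5, 7].

Agapiou and Mathé [3, Theorem 1] follow the second approach, and theirs is the only proof of that theorem known to us. They push the prior forward to $Y$, translate the source condition, and bound the error of the direct problem. Without commutativity this requires range inclusions and a perturbation inequality for operator concave functions. They then return to $X$ by a bound on the modulus of continuity and the transfer theorem of [7].

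None of these steps is needed here. The posterior is a Gaussian measure on a $k_n$-dimensional space, and its precision matrix dominates the precision supplied by the data. This one inequality controls the spread, the variance and the bias directly in $X$. The only other tools are Heinz' inequality and the min–max principle, both of which are also used in [3].

Several ingredients are borrowed. The bias–variance–spread decomposition is that of [2, 8], and working with the precision follows [1]. In the diagonal model the shrinkage term $b$ below already appears in [6]. The balance between approximation and stability goes back to regularization by projection [10], and our last step, inserting $k_n$, follows [3, Proposition 5.4]. Measuring smoothness by the prior covariance is done in [5, 9] and mentioned in [3, Remark 1].

Section 2 states the theorem and explains two corrections to its original formulation. Section 3 gives an error bound for every truncation level, and Section 4 shows by examples that both corrections are necessary. All proofs are in Section 5. References to [3] concern the arXiv preprint of 2021.

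## 2. Setting and main result

### 2.1. Notation

We put $H:=A^*A$ and write $s_j(\cdot)$ for singular numbers in non-increasing order. The constants in $\lesssim$ and $\asymp$ depend only on the operators and index functions fixed below. In particular they do not depend on $n$, $k$, $j$ or $f_0$.

An *index function* is a continuous non-decreasing map $\rho\colon(0,\infty)\to(0,\infty)$ with $\rho(0+)=0$. Its companion $\Theta_\rho(t):=\sqrt t\,\rho(t)$ is an increasing bijection of $(0,\infty)$.

### 2.2. Prior distribution and posterior contraction

Let $\Lambda$ be a positive definite, self-adjoint, trace-class operator on $X$, with orthonormal eigenbasis $(x_j)$ ordered by non-increasing eigenvalues. Let $P_k$ be the orthogonal projection onto $X_k:=\operatorname{span}\{x_1,\dots,x_k\}$. The prior truncated at level $k$ is $\mathcal N(0,P_k\Lambda P_k)$.

Write $\mathbb E_0$ for expectation over data generated by $f_0$. The posterior *contracts around $f_0$ at rate $\varepsilon_n$* if
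$$\mathbb E_0\,\Pi\big(\|f-f_0\|>M_n\varepsilon_n\mid Y^n\big)\to0\quad\text{for every sequence } M_n\to\infty .$$
By Markov's inequality this follows if the *squared posterior contraction*
$$\operatorname{SPC}_n(f_0):=\mathbb E_0\int\|f-f_0\|^2\,\Pi(df\mid Y^n)$$
is $O(\varepsilon_n^2)$.

### 2.3. Smoothness and links between the operators

For an index function $\varphi$, the source set is $H_\varphi:=\{\varphi(H)v:\|v\|\le1\}$. We work under one of the two assumptions of [3].

**Assumption 1** (commuting case). $\Lambda=\chi^2(H)$ for an index function $\chi$. As in [3], the $x_j$ are then chosen with $Hx_j=s_j(H)x_j$.

**Assumption 2** (non-commuting case). For some $a\ge1/2$ we have $\|\Lambda^{1/2}h\|\asymp\|H^ah\|$ for all $h\in X$. In this case $\chi(t):=t^a$, and $\varphi(t)=t^\mu$ with $0<\mu\le a$.

### 2.4. Main result

Put $t_j:=s_j(A\Lambda A^*)$ and $\psi:=\Theta_\varphi\circ(\Theta_\chi^2)^{-1}$, and define
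$$k_n:=\max\Big\{j:\ \psi^2(t_j)>\max\{\psi^2(1/n),\,j/n\}\Big\}, \tag{2}$$
$$\delta_n^2:=\max\{\psi^2(1/n),\,k_n/n\},\qquad \varepsilon_n:=\varphi\big(\Theta_\varphi^{-1}(\delta_n)\big). \tag{3}$$
The set in (2) is finite, and it contains $j=1$ once $n$ is large. Only such $n$ are considered. We shall refer to the qualification condition
$$\frac{\psi(t)}{nt}\lesssim\psi(1/n)+n^{-1/2},\qquad 1/n\le t\le t_1. \tag{Q}$$

**Theorem 1.** *Consider model (1) with the prior $\mathcal N(0,P_{k_n}\Lambda P_{k_n})$, under Assumption 1 or Assumption 2. Then $\varepsilon_n\to0$, and the following hold.*

1. *If (Q) holds, which is automatic under Assumption 2, then*
$$\sup_{f_0\in H_\varphi}\operatorname{SPC}_n(f_0)\lesssim\varepsilon_n^2 .$$
*In particular, the posterior contracts around every $f_0\in H_\varphi$ at rate $\varepsilon_n$.*

2. *Under Assumption 1, with arbitrary index functions, the posterior contracts around $f_0\in H_\varphi$ at rate $\varepsilon_n$ if and only if*
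$$\big\|P_{k_n}(I+nH\Lambda)^{-1}f_0\big\|=O(\varepsilon_n). \tag{4}$$

**Remark 1** (validity of (Q)). If $\psi(t)/t$ is equivalent to a non-increasing function, the left side of (Q) is $\lesssim\psi(1/n)$. If $\psi(t)\lesssim\sqrt t$ on $(0,t_1]$, it is $\lesssim 1/(n\sqrt t)\le n^{-1/2}$. So (Q) holds for every power function, and in particular under Assumption 2, where $\psi(t)=t^{(\mu+1/2)/(2a+1)}$. It also holds whenever $\psi(t)\asymp t^\theta\log^\kappa(1/t)$ near zero, with $\theta>0$ and $\kappa\in\mathbb R$. This includes all the examples in [3, Section 6].

**Remark 2** (comparison with [3, Theorem 1]). The original statement needs two corrections.

First, it prints $\delta_n=C\max\{\psi^2(1/n),k_n/n\}$, whereas its proof and examples use $\delta_n^2$, as in (3). Example 1 shows that the square is necessary. The constant $C$ is immaterial, because $\omega(\delta):=\varphi(\Theta_\varphi^{-1}(\delta))=\delta/\sqrt{\Theta_\varphi^{-1}(\delta)}$ satisfies $\omega(\delta)\le\omega(C\delta)\le C\omega(\delta)$ for $C\ge1$.

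Second, under Assumption 1 it puts no restriction on $\psi$. However, the proof of [3, Proposition 3.1] bounds $\psi(t)/(1+nt)$ by a multiple of $\max\{\psi(1/n),1/n\}$, treating $\psi$ as either sub-linear or beyond saturation. That bound implies (Q), and it fails for some index functions. Example 2 shows that the unrestricted theorem is false.

Thus part 1 covers every case that the original argument covers, and part 2 decides all the remaining ones.

A stronger link gives a larger range of smoothness by the same proof.

**Corollary 1.** *Let $\chi(t)=t^a$ and $\varphi(t)=t^\mu$ with $a,\mu>0$. Suppose that $\|\Lambda^{q/2}h\|\asymp\|H^{qa}h\|$ on $X$ for some $q$ with $qa\ge\max\{1/2,\mu\}$. Then the conclusion of Theorem 1, part 1, holds.*

For $q=3$ and $a\ge1/2$ this extends the range $\mu\le2a+1/2$ of [3, Corollary 5.1] to $\mu\le3a$.

## 3. The posterior error at a fixed truncation level

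Let $G:=H$ under Assumption 1 and $G:=\Lambda^{1/(2a)}$ under Assumption 2. In both cases
$$\Lambda=\chi^2(G),\qquad Gx_j=\gamma_jx_j,\qquad \gamma_1\ge\gamma_2\ge\dots>0 .$$
The following lemma is all that we need from the assumptions.

**Lemma 3.1.** *For $h\in X$, $f_0\in H_\varphi$ and bounded self-adjoint $D$ we have*
$$\|Ah\|\asymp\|G^{1/2}h\|,\qquad \|Df_0\|\lesssim\|\varphi(G)D\|. \tag{5}$$
*Moreover,*
$$t_j\asymp\Theta_\chi^2(\gamma_j),\qquad \psi(t_j)\asymp\Theta_\varphi(\gamma_j). \tag{6}$$

Fix a level $k$. Write $P:=P_k$, and let $A_k$ be the restriction of $A$ to $X_k$. On $X_k$ define
$$\Sigma:=(\Lambda^{-1}+nA_k^*A_k)^{-1},\qquad b:=\Sigma\Lambda^{-1}Pf_0 .$$
The vector $b$ is the bias caused by shrinkage towards the prior mean.

**Proposition 3.1.** *Let $f_0\in H_\varphi$ generate the data, and let $f$ be drawn from the posterior for the prior truncated at level $k$. Under the joint law of data and draw, $f-f_0$ is Gaussian with mean $r-b$ and covariance $V$, where*
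$$\|r\|+\sqrt{\operatorname{tr}V}\lesssim\varphi(\gamma_{k+1})+\frac{\Theta_\varphi(\gamma_{k+1})+\sqrt{k/n}}{\sqrt{\gamma_k}}, \tag{7}$$
$$\|b\|\lesssim\frac1{\sqrt{\gamma_k}}\,\max_{j\le k}\frac{\psi(t_j)}{nt_j}. \tag{8}$$

## 4. Examples

**Example 1** (power type decay). Let $Hx_j=j^{-2p}x_j$ and $\Lambda x_j=j^{-1-2\alpha}x_j$, and let $\varphi(t)=t^{\beta/(2p)}$, where $p>0$ and $0<\alpha\le\beta$. Then $t_j=j^{-1-2\alpha-2p}$ and $\psi(t_j)=j^{-\beta-p}$. Hence
$$k_n\asymp n^{1/(1+2\beta+2p)},\qquad \varepsilon_n\asymp n^{-\beta/(1+2\beta+2p)} .$$

Omitting the square in (3) would give $n^{-2\beta/(1+2\beta+2p)}$, which is $o(n^{-1/2})$ when $\beta>p+1/2$. This cannot be a contraction rate, since the posterior law of $\langle f,x_1\rangle$ is normal with variance $1/(1+n)$.

**Example 2** (failure for general index functions). Let $Y=X$ and $A=H^{1/2}$, where $Hx_j=\gamma_jx_j$ with $\gamma_j=4^{-j}$. Put $p_j:=(j!)^{-2}$ and $\lambda_j:=p_{j+1}^2/j$, and prescribe
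$$\varphi(\gamma_j)=p_j,\qquad \varphi(\gamma_j/2)=p_{j+1},\qquad \chi^2(\gamma_j)=\chi^2(\gamma_j/2)=\lambda_j .$$
Interpolate $\varphi$ and $\chi^2$ linearly, and keep them constant beyond $\gamma_1$. This gives index functions. The operator $\Lambda=\chi^2(H)$ is trace-class, and $t_j=\gamma_j\lambda_j$.

Consider the integers $n=2/t_j$. Since $\Theta_\chi^2(\gamma_j/2)=1/n$, we have
$$\psi^2(1/n)=\Theta_\varphi^2(\gamma_j/2)=\tfrac12\gamma_jp_{j+1}^2=j/n .$$
Also $t_{j+1}<1/n<t_j$, and $\psi$ is strictly increasing. Therefore $k_n=j$, $\delta_n=\Theta_\varphi(\gamma_j/2)$ and $\varepsilon_n=p_{j+1}$.

The element $f_0:=\sum_i p_ix_i/(2i)$ belongs to $H_\varphi$. The $j$-th coordinate of $(I+nH\Lambda)^{-1}f_0$ equals
$$\frac{p_j}{6j}=\frac{(j+1)^2}{6j}\,\varepsilon_n .$$
So (4) fails, and the posterior does not contract around $f_0$ at rate $\varepsilon_n$.

## 5. Proofs

We use two classical facts about bounded non-negative self-adjoint operators $S$ and $T$.

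* *Heinz' inequality* [4, Proposition 8.21]. If $\|Sh\|\le c\|Th\|$ for all $h$, then $\|S^\theta h\|\le c^\theta\|T^\theta h\|$ for all $h$ and $0<\theta\le1$.
* *The min–max principle.* If $S$ and $T$ are compact and $\langle Sh,h\rangle\le c\langle Th,h\rangle$ for all $h$, then $s_j(S)\le c\,s_j(T)$ for all $j$.

### 5.1. Proofs of Section 3

*Proof of Lemma 3.1.* We have
$$\|H^{1/2}h\|\asymp\|G^{1/2}h\|,\qquad \|\varphi(H)h\|\asymp\|\varphi(G)h\|. \tag{9}$$
This is trivial under Assumption 1. Assumption 2 reads $\|H^ah\|\asymp\|G^ah\|$, and (9) follows from Heinz' inequality with $\theta=1/(2a)$ and $\theta=\mu/a$. Now (5) holds because $\|Ah\|=\|H^{1/2}h\|$ and $\|Df_0\|\le\|D\varphi(H)\|=\|\varphi(H)D\|$.

The $t_j$ are the eigenvalues of $\Lambda^{1/2}H\Lambda^{1/2}$. By (9), its quadratic form is equivalent to that of $\Lambda^{1/2}G\Lambda^{1/2}=\Theta_\chi^2(G)$. The min–max principle gives the first relation in (6). Under Assumption 1 this relation is an equality, and under Assumption 2 the function $\psi$ is a power. In either case, applying $\psi$ gives the second relation. ∎

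*Proof of Proposition 3.1.* The posterior density on $X_k$ is proportional to
$$\exp\big(n\langle A_k^*Y^n,f\rangle-\tfrac12\langle\Sigma^{-1}f,f\rangle\big),$$
where $A_k^*Y^n\sim\mathcal N(A_k^*Af_0,\,n^{-1}A_k^*A_k)$. So the posterior is $\mathcal N(n\Sigma A_k^*Y^n,\Sigma)$. Using $n\Sigma A_k^*A_k=I-\Sigma\Lambda^{-1}$ on $X_k$, we find that $f-f_0$ is Gaussian with mean $r-b$ and covariance $V$, where
$$r=n\Sigma A_k^*A(I-P)f_0-(I-P)f_0,\qquad V=n\Sigma A_k^*A_k\Sigma+\Sigma .$$

The key inequality is $nA_k^*A_k\le\Sigma^{-1}$. It gives $V\le2\Sigma$ and $\|A_k\Sigma^{1/2}\|\le n^{-1/2}$. By (5), and because $G\ge\gamma_k$ on $X_k$, it follows that
$$\|G^{1/2}\Sigma^{1/2}\|\lesssim n^{-1/2},\qquad \|\Sigma^{1/2}\|\lesssim(n\gamma_k)^{-1/2}.$$
Write $\Sigma=\Sigma^{1/2}\Sigma^{1/2}$ and take adjoints in the second factor. On $X_k$ we obtain
$$\|\Sigma\|\lesssim\frac1{n\gamma_k},\qquad \|n\Sigma A_k^*\|\lesssim\frac1{\sqrt{\gamma_k}},\qquad \|n\Sigma G^{1/2}\|\lesssim\frac1{\sqrt{\gamma_k}}. \tag{10}$$

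The first bound in (10) gives $\operatorname{tr}V\le2k\|\Sigma\|\lesssim k/(n\gamma_k)$. Next, (5) with $D=I-P$ and $D=G^{1/2}(I-P)$ gives
$$\|(I-P)f_0\|\lesssim\varphi(\gamma_{k+1}),\qquad \|A(I-P)f_0\|\lesssim\Theta_\varphi(\gamma_{k+1}).$$
Together with the second bound in (10), this proves (7).

Finally, the third bound in (10) and (5) with $D=G^{-1/2}\Lambda^{-1}P$ give
$$\|b\|\lesssim\frac{\|G^{-1/2}\Lambda^{-1}Pf_0\|}{n\sqrt{\gamma_k}}\lesssim\frac1{\sqrt{\gamma_k}}\max_{j\le k}\frac{\Theta_\varphi(\gamma_j)}{n\,\Theta_\chi^2(\gamma_j)} .$$
By (6), this is (8). ∎

### 5.2. Proofs of Section 2

*Proof of Theorem 1.* By (2), $k_n/n\le\max\{K/n,\psi^2(t_K)\}$ for every $K\in\mathbb N$. Hence $\delta_n\to0$ and $\varepsilon_n\to0$.

Let $k=k_n$. By (2), $\psi(t_k)>\delta_n$ and $\psi^2(t_{k+1})\le2\delta_n^2$. So (6) gives
$$\Theta_\varphi(\gamma_{k+1})\lesssim\delta_n\lesssim\Theta_\varphi(\gamma_k).$$
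Put $\tau:=\Theta_\varphi^{-1}(\delta_n)$, so that $\varepsilon_n=\varphi(\tau)=\delta_n/\sqrt\tau$. Then
$$\varphi(\gamma_{k+1})\lesssim\varepsilon_n,\qquad \delta_n/\sqrt{\gamma_k}\lesssim\varepsilon_n . \tag{11}$$
The first bound is clear if $\gamma_{k+1}\le\tau$, and otherwise $\varphi(\gamma_{k+1})\lesssim\delta_n/\sqrt{\gamma_{k+1}}\le\varepsilon_n$. The second is clear if $\gamma_k\ge\tau$, and otherwise $\delta_n/\sqrt{\gamma_k}\lesssim\varphi(\gamma_k)\le\varepsilon_n$.

Since $\sqrt{k/n}\le\delta_n$, the bounds (7) and (11) yield $\|r\|+\sqrt{\operatorname{tr}V}\lesssim\varepsilon_n$. Therefore
$$\operatorname{SPC}_n(f_0)=\|r-b\|^2+\operatorname{tr}V\lesssim\varepsilon_n^2+\|b\|^2 . \tag{12}$$

*Part 1.* By (2) we have $t_j>1/n$ for $j\le k$. Thus (Q) bounds the maximum in (8) by a multiple of $\delta_n$, and (11) gives $\|b\|\lesssim\varepsilon_n$. The claim follows from (12). That (Q) holds under Assumption 2 was checked in Remark 1.

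*Part 2.* Under Assumption 1 we have $b=P(I+nH\Lambda)^{-1}f_0$, so (4) is sufficient by (12). If (4) fails, the mean $m:=r-b$ satisfies $\|m\|/\varepsilon_n\to\infty$ along a subsequence. The Gaussian vectors $Z:=f-f_0$ and $2m-Z$ have the same law, and their norms sum to at least $2\|m\|$. Hence $\|Z\|\ge\|m\|$ with probability at least $1/2$. Contraction therefore fails for $M_n:=\|m\|/(2\varepsilon_n)$ on the subsequence and $M_n:=n$ elsewhere. ∎

*Proof of Corollary 1.* With $G:=\Lambda^{1/(2a)}$, the hypothesis reads $\|G^{qa}h\|\asymp\|H^{qa}h\|$. Heinz' inequality with $\theta=1/(2qa)$ and $\theta=\mu/(qa)$ gives (9). The function $\psi$ is a power, so (Q) holds and the rest of the proof is unchanged. ∎
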